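\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\ms}[1]{\mathscr #1}
\newcommand{\A}{\mathbf A}
\newcommand{\G}{\mathbf G}
\newcommand{\Z}{\mathbf Z}
\newcommand{\B}{\mathsf B}
\newcommand{\simto}{\stackrel{\sim}{\to}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\pr}{pr}

\newtheorem{lem}{Lemma}[subsection]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem*{definition}{Definition}

\theoremstyle{remark}
\newtheorem*{question}{Question}

\begin{document}

\title{Functorial reconstruction of stacks by mapping cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

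\begin{abstract}
Lieblich and Osserman proved that the stacks in five classes are
determined by their functors of isomorphism classes. We give one short
argument which covers all five, as well as every Artin stack with
separated diagonal. It shows that natural transformations between the
functors of such stacks are the same as morphisms of stacks up to
$2$-isomorphism. The only construction needed is a scheme, glued from
two mapping cylinders, which stores a presentation of the stack in a
single isomorphism class.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a base scheme $S$. An fppf stack $\ms X$ over $S$ gives a functor
$F_{\ms X}$, whose value on an $S$-scheme $T$ is the set of isomorphism
classes $[x]$ of objects $x\in\ms X_T$. A morphism $f:\ms X\to\ms Y$
gives a natural transformation $F_f:F_{\ms X}\to F_{\ms Y}$, which
depends only on the $2$-isomorphism class of $f$. Lieblich and Osserman
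\cite{l-o} studied how much this process forgets. They work with
\emph{quasi-algebraic} stacks (recalled in Section \ref{sec:notation})
and use the following terminology.

\begin{definition}
A quasi-algebraic stack $\ms X$ is \emph{isonatural} if every
quasi-algebraic stack $\ms Y$ with $F_{\ms Y}\cong F_{\ms X}$ is
equivalent to $\ms X$.
\end{definition}

Their main theorem, Theorem 3.1.8 of \cite{l-o}, says that the stacks in
five classes are isonatural: certain Artin stacks with generically
trivial stabilizers, two kinds of classifying stacks, and two kinds of
gerbes. Their proof, the only earlier one known to us, has two stages.
The first recognizes finite presentation, smooth covers, separatedness
and abelian automorphism groups from the functor. The second treats the
classes one at a time, using groupoid presentations, \'etale fundamental
groups, bands, Brauer--Severi spaces and twisted sheaves. We avoid both
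stages by asking about morphisms instead.

\begin{question}
When does a natural transformation $\phi:F_{\ms X}\to F_{\ms Y}$ come
from a morphism $\ms X\to\ms Y$?
\end{question}

Under mild hypotheses it always does, and the morphism is unique up to
$2$-isomorphism. Isonaturality follows by applying this to an
isomorphism of functors and its inverse.

The difficulty is that $\phi$ can be applied to objects but not to
isomorphisms between them. We therefore build the isomorphisms into an
object. Given a presentation $R\rightrightarrows U$ of $\ms X$, we
construct a scheme $Z$ with two open charts, each retracting onto $U$,
and an object $z\in\ms X_Z$ glued by the tautological isomorphism over
$R$. The scheme $Z$ is deliberately non-separated: \'etale locally on
$R$, the source and target of an arrow are the two origins of a line
with doubled origin mapping to $Z$. A morphism to a separated space
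takes the same value at the two origins. For the $\Isom$ spaces of
$\ms Y$ this equality is a descent condition, and it lets us read off the
desired morphism from the single class $\phi[z]$.

For example, take $\ms X=\B G$ and $\ms Y=\B H$, with $G$ and $H$ finite
groups, over an algebraically closed field. Then $Z$ is the union of the
coordinate axes in $\A^G$, with the origin doubled. The torsor $z$ is
trivial on each chart and is glued by $g$ along the $g$th punctured axis.
By naturality $\phi[z]$ is also trivial on each chart, so it is glued by
elements $h_g\in H$, which we may normalize by $h_1=1$. In this case our
theorem says that $g\mapsto h_g$ is a homomorphism inducing $\phi$.

Several ideas here come from earlier work. Lieblich and Osserman encode
automorphisms as gluing data on reducible curves, their binanas and
trinanas (Section 2.7 of \cite{l-o}). They test whether isomorphisms
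extend by means of doubled traits (Section 2.6), and they combine
schematic density with separatedness of the diagonal to obtain descent
conditions for generically trivial stabilizers (Section 3.2). Our
cylinders are a variant of Ferrand's pinching \cite{ferrand}, and $Z$
imitates the double mapping cylinder of topology; in the example it is
the analogue of the stage $(G*G)/G$ of Milnor's classifying space
\cite{milnor}. What we add is the construction of $Z$ for an arbitrary
presentation and its use to lift natural transformations. No result of
these papers is used in the proofs.

\subsection{Notation and basic definitions}\label{sec:notation}

Schemes, algebraic spaces and stacks are over $S$, and products with
$\A^1$ or $\G_m$ are over $\Z$. Stacks are fppf stacks in groupoids with
small fiber categories; as in \cite{l-o}, set-theoretic matters are
handled by universes. We identify objects of $\ms X_T$ with morphisms
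$T\to\ms X$. A morphism \emph{over $\ms X$} includes the datum of a
$2$-isomorphism, and an equality of such morphisms includes equality of
these data. ``Representable'' means representable by algebraic spaces,
and a \emph{separated diagonal} is understood to be representable.

A stack is \emph{quasi-algebraic} (Definition 1.1.3 of \cite{l-o}) if its
diagonal is separated and quasi-compact, its inertia is locally of finite
presentation, and it turns pushouts of affine schemes along nilpotent
closed immersions into fiber products of groupoids. Of these conditions
we need only the separated diagonal.

\begin{defn}
A morphism of stacks $\ms W'\to\ms W$ is a \emph{cover} if every object
of $\ms W$ is fppf locally isomorphic to the image of an object of
$\ms W'$. A stack is \emph{presentable} if it has representable diagonal
and admits a cover by a scheme.
\end{defn}

Covers need not be flat, and they are stable under composition and base
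change. Algebraic spaces and Artin stacks are presentable, since a smooth
surjection has sections \'etale locally. The fact that isomorphisms in a
stack form a sheaf will be used in the following standard form.
\begin{enumerate}
\item[(D)] Let $\ms W'\to\ms W$ be a cover and let $f,g:\ms W\to\ms Y$ be
morphisms of stacks. Then pullback
$\Isom(f,g)\to\Isom(f|_{\ms W'},g|_{\ms W'})$ is injective, and its image
consists of the isomorphisms whose two pullbacks to
$\ms W'\times_{\ms W}\ms W'$ agree.
\end{enumerate}

\subsection{Summary of results}

Section \ref{sec:morphisms} constructs $Z$ and answers the question above;
the precise statement is Theorem \ref{thm:morphisms}. Section
\ref{sec:stacks} deduces that presentable quasi-algebraic stacks are
isonatural. In particular we obtain the following, which contains the
main theorem of \cite{l-o} (see Corollary \ref{cor:five}).

\begin{thm}\label{thm:main}
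A quasi-algebraic stack is isonatural if it is an Artin stack or a gerbe
over an algebraic space.
\end{thm}

The moduli stacks listed in Theorem 1.2.1 of \cite{l-o} are Artin stacks,
as are the base changes of their open substacks, so that theorem is also
a special case.

\section{Reconstruction of morphisms}\label{sec:morphisms}

In this section we recover morphisms of stacks from the natural
transformations they induce.

\subsection{Summary of results}

\begin{thm}\label{thm:morphisms}
Let $\ms X$ be a presentable stack and $\ms Y$ a stack with separated
diagonal. Then $f\mapsto F_f$ is a bijection from the $2$-isomorphism
classes of morphisms $\ms X\to\ms Y$ to the natural transformations
$F_{\ms X}\to F_{\ms Y}$.
\end{thm}

We keep these hypotheses on $\ms X$ and $\ms Y$ throughout the section.
We construct $Z$ in Section \ref{sec:cylinders}, prove injectivity in
Section \ref{sec:descent}, and use injectivity to prove surjectivity in
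Section \ref{sec:lifting}.

\subsection{Mapping cylinders}\label{sec:cylinders}

The following lemma attaches $V\times\A^1$ to $U$ along $V\times\{0\}$.

\begin{lem}\label{lem:cylinder}
Let $U=\coprod U_a$ and $V=\coprod V_e$ be disjoint unions of affine
schemes, and let $p:V\to U$ map each $V_e$ into some $U_a$. There exist a
$U$-scheme $C$, a section $i:U\to C$ and a $U$-morphism
$c:V\times\A^1\to C$ such that $c|_{V\times\{0\}}=ip$ and
$c|_{V\times\G_m}$ is an open immersion.
\end{lem}

\begin{proof}
Working over each $U_a$ separately, we may assume $U=\Spec A$. Write
$V_e=\Spec B_e$, and let $C$ be the spectrum of the $A$-algebra
$$D=A\oplus\bigoplus_e t_eB_e[t_e],$$
in which summands with different indices $e$ multiply to zero. The
projection $D\to A$ defines $i$. Define $c$ on $V_e\times\A^1$ by the
$A$-algebra map $D\to B_e[t_e]$ which is the inclusion on $t_eB_e[t_e]$
and is zero on $t_{e'}B_{e'}[t_{e'}]$ for $e'\neq e$. Setting $t_e=0$
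gives $c|_{V\times\{0\}}=ip$.

The kernel and cokernel of $D\to B_e[t_e]$ are killed by $t_e$, so
$D[t_e^{-1}]\simto B_e[t_e,t_e^{-1}]$. Thus $c$ identifies $V_e\times\G_m$
with the open subscheme of $C$ where $t_e$ is invertible. These open
subschemes are pairwise disjoint, because $t_et_{e'}=0$ for $e\neq e'$.
\end{proof}

Choose a cover $u:U\to\ms X$ with $U=\coprod U_a$ a disjoint union of
affine schemes. Let $R$ be the algebraic space $U\times_{\ms X}U$, with
projections $\pr_0,\pr_1$. Choose an \'etale covering of each
$U_a\times_{\ms X}U_b$ by affine schemes, and let $V$ be the disjoint
union of all of these. Then $V\to R$ is a cover, and the projections give
morphisms $p_0,p_1:V\to U$ over $\ms X$.

For $k=0,1$, apply Lemma \ref{lem:cylinder} to $p_k$ to obtain
$(C_k,i_k,c_k)$. This is a diagram over $U$, and hence over $\ms X$.

\begin{defn}\label{def:Z}
The \emph{double cylinder} $Z$ is the scheme obtained by gluing $C_0$ and
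$C_1$ along their common open subscheme $V\times\G_m$. The object
$z\in\ms X_Z$ is obtained by gluing $u|_{C_0}$ and $u|_{C_1}$ by the
pullback to $V\times\G_m$ of the tautological isomorphism
$\pr_0^*u\simto\pr_1^*u$ over $R$.
\end{defn}

As there are only two charts, neither gluing involves a cocycle
condition. Viewing $Z$ over $\ms X$ by means of $z$, we have morphisms
$i_k:U\to Z$ and $c_k:V\times\A^1\to Z$ over $\ms X$. By construction
they satisfy
\begin{equation}\label{eq:Z}
c_0|_{V\times\G_m}=c_1|_{V\times\G_m},\qquad
c_0|_{V\times\{0\}}=i_0p_0,\qquad
c_1|_{V\times\{0\}}=i_1p_1
\end{equation}
as morphisms over $\ms X$. These identities are all that we will use
about $Z$.

\subsection{Descent of isomorphisms}\label{sec:descent}

Let $\ms W\to\ms X$ be either the identity or a morphism from a scheme.
For an algebraic space $E$ over $\ms X$, write $E_{\ms W}$ for the
algebraic space $E\times_{\ms X}\ms W$. We use the same letter for a
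morphism and its base change.

\begin{prop}\label{prop:descent}
Let $f,g:\ms W\to\ms Y$ be morphisms and let
$\theta:f|_{Z_{\ms W}}\simto g|_{Z_{\ms W}}$ be an isomorphism. There is
a unique isomorphism $f\simto g$ whose pullback to $U_{\ms W}$ is
$i_0^*\theta$.
\end{prop}

\begin{proof}
Set $I(E)=\Isom(f|_{E_{\ms W}},g|_{E_{\ms W}})$. This is a contravariant
functor from algebraic spaces over $\ms X$ to sets. We have
$\theta\in I(Z)$; put $\theta_k=i_k^*\theta\in I(U)$.

Since $\ms Y$ has separated diagonal, the locus where $c_0^*\theta$ and
$c_1^*\theta$ agree is a closed subspace of $V_{\ms W}\times\A^1$. By the
first identity in \eqref{eq:Z} it contains $V_{\ms W}\times\G_m$. Over an
affine \'etale chart $\Spec B$ of $V_{\ms W}$, its ideal therefore lies
in the kernel of $B[t]\to B[t,t^{-1}]$, which is zero. Hence
$c_0^*\theta=c_1^*\theta$.

Restricting to $V\times\{0\}$ gives $p_0^*\theta_0=p_1^*\theta_1$ in
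$I(V)$. As $V_{\ms W}\to R_{\ms W}$ is a cover, (D) yields
$$\pr_0^*\theta_0=\pr_1^*\theta_1\quad\text{in }I(R).$$
Pulling back along the diagonal $U\to R$ gives $\theta_0=\theta_1$. The
displayed equality now says that the two pullbacks of $\theta_0$ to
$R_{\ms W}=U_{\ms W}\times_{\ms W}U_{\ms W}$ agree, and we conclude by
applying (D) to the cover $U_{\ms W}\to\ms W$.
\end{proof}

\begin{cor}\label{cor:injective}
Two morphisms $f,g$ from a presentable stack to $\ms Y$ are isomorphic
whenever $F_f=F_g$.
\end{cor}

\begin{proof}
We may take the source to be $\ms X$. Since $Z$ is a scheme, we can
evaluate $F_f=F_g$ at $[z]$ to find an isomorphism $f|_Z\simto g|_Z$.
Apply Proposition \ref{prop:descent} with $\ms W=\ms X$.
\end{proof}

\subsection{Lifting natural transformations}\label{sec:lifting}

Fix $\phi:F_{\ms X}\to F_{\ms Y}$, and choose $w\in\ms Y_Z$ with
$[w]=\phi[z]$. We use $w$ to single out an object in every class
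$\phi[x]$, up to \emph{unique} isomorphism. For $x\in\ms X_T$, write
$Z_x=Z\times_{\ms X,x}T$ and $U_x=U\times_{\ms X,x}T$. Objects over $Z$
or over $T$ can be pulled back to $Z_x$, and from there to $U_x$ along
$i_0$.

\begin{defn}
Let $x\in\ms X_T$ and $y\in\ms Y_T$. A \emph{marking} of $(x,y)$ is an
isomorphism $\iota:w|_{U_x}\simto y|_{U_x}$ which is the pullback along
$i_0$ of some isomorphism $w|_{Z_x}\simto y|_{Z_x}$.
\end{defn}

The isomorphism over $Z_x$ is only required to exist; it is not part of
the marking.

\begin{lem}\label{lem:marking}
Let $x\in\ms X_T$ and $y,y'\in\ms Y_T$.
\begin{enumerate}
\item If $[y]=\phi[x]$, then $(x,y)$ has a marking.
\item If $\iota$ and $\iota'$ are markings of $(x,y)$ and $(x,y')$, there
is a unique isomorphism $\beta:y\simto y'$ with
$\beta|_{U_x}\circ\iota=\iota'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A point of $Z_x$ with values in a scheme $T'$ consists of morphisms
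$q:T'\to Z$ and $h:T'\to T$ and an isomorphism $q^*z\simto h^*x$. For any
such point, naturality of $\phi$ gives
$$[q^*w]=\phi[q^*z]=\phi[h^*x]=[h^*y].$$
So the morphisms $w|_{Z_x},\,y|_{Z_x}:Z_x\to\ms Y$ induce the same natural
transformation. Being an algebraic space, $Z_x$ is presentable, and
Corollary \ref{cor:injective} provides an isomorphism
$w|_{Z_x}\simto y|_{Z_x}$. Its pullback to $U_x$ is a marking.

(2) The isomorphism $\iota'\circ\iota^{-1}$ is the pullback along $i_0$ of
an isomorphism $y|_{Z_x}\simto y'|_{Z_x}$. Apply Proposition
\ref{prop:descent} with $\ms W=T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:morphisms}]
Injectivity is Corollary \ref{cor:injective}. To lift $\phi$, choose for
each object $x$ of $\ms X$ an object $f(x)$ in the class $\phi[x]$ and,
by Lemma \ref{lem:marking}(1), a marking $\iota_x$ of $(x,f(x))$.

Let $\alpha:x'\to x$ be an arrow of $\ms X$ lying over $h:T'\to T$. It
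induces morphisms $Z_{x'}\to Z_x$ and $U_{x'}\to U_x$, which lie over $h$
and commute with $i_0$ and with the projections to $Z$. Thus $\iota_x$
pulls back to a marking of $(x',h^*f(x))$. By Lemma \ref{lem:marking}(2),
there is a unique isomorphism $f(x')\simto h^*f(x)$ carrying $\iota_{x'}$
to this marking. In other words, there is a unique arrow
$f(\alpha):f(x')\to f(x)$ over $h$ such that the pullback of $\iota_x$
along $(\alpha,f(\alpha))$ is $\iota_{x'}$.

Pullback of markings is compatible with composition, so this uniqueness
shows that $f$ preserves composition and identities. Hence $f$ is a
morphism of stacks, and $F_f=\phi$ by the choice of the objects $f(x)$.
\end{proof}

\section{Isonatural stacks}\label{sec:stacks}

We now apply Theorem \ref{thm:morphisms} to isomorphisms of functors.

\subsection{Summary of results}

\begin{thm}\label{thm:stacks}
Let $\ms X$ and $\ms Y$ be stacks with separated diagonal, and suppose
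that $\ms X$ is presentable. Every isomorphism
$\phi:F_{\ms X}\simto F_{\ms Y}$ is induced by an equivalence
$\ms X\to\ms Y$, which is unique up to $2$-isomorphism.
\end{thm}

This implies Theorem \ref{thm:main}, and with it the theorem of Lieblich
and Osserman.

\begin{cor}[Theorem 3.1.8 of \cite{l-o}]\label{cor:five}
A quasi-algebraic stack $\ms X$ is isonatural in each of these cases:
\begin{enumerate}
\item $\ms X$ is a bald Artin stack;
\item $\ms X$ is the classifying stack of a finite \'etale group space
over a locally Noetherian algebraic space;
\item $\ms X$ is the classifying stack of a locally finitely presented
abelian group space over an algebraic space;
\item $\ms X$ is a Brauer gerbe for a finite diagonalizable group scheme
over a strongly R1 algebraic space;
\item $\ms X$ is a Brauer gerbe for $\G_m$ over an algebraic space.
\end{enumerate}
\end{cor}

Here \emph{bald} means that the diagonal is proper and the locus of
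trivial inertia is schematically dense. \emph{Strongly R1} means
Noetherian, integral, separated and regular in codimension one.
\emph{Brauer} means that the associated classes in
$\mathrm H^2(-,\G_m)$ come from Azumaya algebras. None of these
conditions enters the proof.

\subsection{Artin stacks and gerbes}

\begin{proof}[Proof of Theorem \ref{thm:stacks}]
A morphism $u:U\to\ms X$ from a scheme is a cover exactly when every
section of $F_{\ms X}$ is fppf locally a pullback of $[u]$. This condition
is preserved by $\phi$, so $\ms Y$ is presentable too. Theorem
\ref{thm:morphisms} therefore gives $f:\ms X\to\ms Y$ and
$g:\ms Y\to\ms X$, unique up to $2$-isomorphism, with $F_f=\phi$ and
$F_g=\phi^{-1}$. The composites $gf$ and $fg$ induce identity
transformations, so by the same theorem they are isomorphic to the
identity morphisms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:five}]
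Quasi-algebraic stacks have separated diagonal, so by Theorem
\ref{thm:stacks} it suffices to find a cover of $\ms X$ by a scheme. An
Artin stack has one. If $\ms X$ is a gerbe over an algebraic space $M$,
choose a cover $U\to M$ by a scheme which lifts to $u:U\to\ms X$. Given
$x\in\ms X_T$, the induced map $T\to M$ lifts fppf locally to a map $h$
into $U$. Then $x$ and $h^*u$ lie over the same point of $M$, so they are
locally isomorphic. Thus $u$ is a cover, which proves Theorem
\ref{thm:main}.

In case (1) of the corollary $\ms X$ is an Artin stack, and in cases
(2)--(5) it is a gerbe over an algebraic space. This includes non-flat
groups in case (3).
\end{proof}

\subsection{Properties and automorphism groups}

We record two further consequences, which may be compared with the
recognition results in Section 2 of \cite{l-o}.

\begin{cor}
Let $f:\ms X\to\ms Y$ and $f':\ms X'\to\ms Y'$ be morphisms of stacks with
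separated diagonal, with $\ms X$ and $\ms Y$ presentable. If $F_f$ and
$F_{f'}$ are isomorphic as arrows, there are equivalences
$a:\ms X\to\ms X'$ and $b:\ms Y\to\ms Y'$ with $bf\cong f'a$. In
particular, $F_f$ determines every property of $f$ that is invariant
under equivalence.
\end{cor}

\begin{proof}
Lift the two given isomorphisms of functors to equivalences $a$ and $b$ by
Theorem \ref{thm:stacks}. Then $F_{bf}=F_{f'a}$, and Corollary
\ref{cor:injective} applies.
\end{proof}

The next statement needs neither presentability nor abelian stabilizers.

\begin{cor}
Let $\ms X$ and $\ms Y$ have separated diagonal, and let
$\phi:F_{\ms X}\simto F_{\ms Y}$ be an isomorphism. If $x\in\ms X_T$ and
$y\in\ms Y_T$ satisfy $[y]=\phi[x]$, then $\Aut(x)\cong\Aut(y)$ as group
spaces over $T$.
\end{cor}

\begin{proof}
Let $\ms X'\subset\ms X$ be the full substack of objects fppf locally
isomorphic to pullbacks of $x$, and define $\ms Y'\subset\ms Y$ similarly
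using $y$. Both have separated diagonal and are covered by $T$, and $\phi$
restricts to an isomorphism $F_{\ms X'}\simto F_{\ms Y'}$. Theorem
\ref{thm:stacks} gives an equivalence $f:\ms X'\to\ms Y'$ with
$f(x)\cong y$.
\end{proof}

\subsection{Remarks on the hypotheses}

(1) A blanket quasi-separation convention is in force in \cite{l-o}. For
quasi-algebraic stacks, our proofs remain valid if $S$ and all test
schemes and algebraic spaces are required to be quasi-separated. Indeed,
each $U_a\times_{\ms X}U_b$ is then quasi-compact, so we may cover it by
finitely many of the $V_e$. The affine charts $\Spec D$ of $Z$ then have
quasi-compact pairwise intersections, so $Z$ is quasi-separated. So is
$Z_x$, which is separated over $Z\times_ST$. In particular $Z_x$ has
quasi-compact diagonal, and the same reasoning applies to its double
cylinder.

(2) The site cannot be shrunk arbitrarily. Section 3.6 of \cite{l-o} gives
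inequivalent stacks with isomorphic functors on small \'etale and Zariski
sites. Such sites do not contain the double cylinder.

(3) Lieblich and Osserman ask whether every quasi-algebraic stack is
isonatural. Theorem \ref{thm:stacks} answers this affirmatively whenever
all objects of the stack are locally pulled back from some small set of
objects, since the disjoint union of these is a cover. We make no claim
of isonaturality for quasi-algebraic stacks without such a set.

\begin{thebibliography}{9}

\bibitem{ferrand}
D.~Ferrand, \emph{Conducteur, descente et pincement}, Bull. Soc. Math.
France \textbf{131} (2003), 553--585.

\bibitem{l-o}
M.~Lieblich and B.~Osserman, \emph{Functorial reconstruction theorems for
stacks}, J. Algebra \textbf{322} (2009), 3499--3541; arXiv:0807.4562.
Numbering refers to the arXiv version.

\bibitem{milnor}
J.~Milnor, \emph{Construction of universal bundles, II}, Ann. of Math. (2)
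\textbf{63} (1956), 430--436.

\end{thebibliography}

\end{document}
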